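\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Deg}{\operatorname{Deg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\title{The complex of simple tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real prime modules of a Hernandez--Leclerc category are the vertices of a simplicial complex whose simplices are the simple tensor products. Conjecturally it is a cluster complex. We prove that the part of this complex on which a grading is positive is contractible, if it is not empty. We deduce that the complex is connected for infinitely many levels in each simply-laced type, and that a minimal counterexample to the conjecture must have an invertible exchange matrix. The conjecture itself remains open.
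\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a simply-laced quantum affine algebra whose underlying finite root system has rank at least $2$ and Coxeter number $h$. For $\ell\geq 1$, let $\Cat_\ell$ be the tensor category of finite-dimensional modules introduced by Hernandez and Leclerc \cite{HL1}. Two simple modules \emph{commute} if their tensor product is simple. A simple module is \emph{real} if it commutes with itself. It is \emph{prime} if it is non trivial and is not a tensor product of two non trivial modules. The longest Kirillov--Reshetikhin modules of $\Cat_\ell$ commute with all its simple objects, and are called \emph{frozen}.

\begin{thm}\label{conn}
Suppose that $h$ divides $e(\ell+1)$ for some exponent $e$ of the root system. Then any two non frozen real prime modules $M,M'$ of $\Cat_\ell$ are joined by a sequence $M=M_0,M_1,\dots,M_s=M'$ of non frozen real prime modules of $\Cat_\ell$ such that all the $M_{k-1}\otimes M_k$ are simple.
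\end{thm}

The hypothesis means $\gcd(n+1,\ell+1)>1$ in type $A_n$, $\ell$ odd in types $D_n$ and $E_7$, $3\mid \ell+1$ in type $E_6$, and $30\mid \ell+1$ in type $E_8$.

Hernandez's theorem \cite{H} asserts that the simplicity of a tensor product is decided by its pairs of factors. We only need the case of real factors, which also follows from \cite{KKKO}. So the sets of real prime modules with a simple tensor product form a flag simplicial complex $\Delta$. One motivation of \cite{H} was \cite[Conjecture 13.2]{HL1}, which identifies the real simple modules with the cluster monomials of the Grothendieck ring, and so $\Delta$ with a cluster complex. The open half of this conjecture says that \emph{every real prime module is a cluster variable}. It is called the reachability conjecture.

The conjecture is a connectedness statement, and Theorem \ref{conn} is one of its predictions. It is easy to produce neighbours of a given real module. The difficulty is to come back to a known module in finitely many steps: $\Delta$ is usually not locally finite, and a sequence of neighbours may converge to the direction of a non real module.

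A \emph{grading} is a $\QQ$-valued function $c$ on simple modules such that $c(S)=c(X)+c(Y)$ for every composition factor $S$ of $X\otimes Y$. Theorem \ref{conn} comes from the following result, valid for all $\ell$. A more general form is given in Theorem \ref{main}.

\begin{thm}\label{contr}
Let $c$ be a grading which takes a positive value. The full subcomplex of $\Delta$ on the vertices $M$ with $c(M)>0$ is contractible.
\end{thm}

The interesting case is when $c$ vanishes on the frozen modules. The same method gives a large part of the inductive step for the conjecture. For a seed with exchange matrix $B$ and a set $J$ of exchangeable indices, let $B_J$ be the $J\times J$ submatrix of $B$, and let $g_J(M)$ be the $J$-part of the $g$-vector of $M$ (see Section \ref{end}).

\begin{thm}\label{reduc}
Suppose that the reachability conjecture fails for $\Cat_\ell$. Choose a real prime module $M$ which is not a cluster variable, together with a seed $(X_1,\dots,X_N)$, so that
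$$J=\{j\mid X_j\otimes M\text{ is not simple}\}$$
has the smallest possible cardinality. Then $B_J$ is invertible, so that $|J|$ is even, and all the coordinates of $-B_J^{-1}g_J(M)$ are strictly positive.
\end{thm}

We have not been able to exclude this last case, so this paper falls short of a proof of the conjecture. The closest earlier results are the following.

\begin{itemize}
\item Non real simple modules exist \cite{L}.
\item Cluster monomials are classes of real simple modules \cite{Q,KKOP2}.
\item Sakamoto \cite{S} has proved that all maximal commuting families of real prime modules have the cardinality of a cluster, and that the conjecture holds when the cluster algebra is of acyclic type.
\item For cluster monomials, the degrees and the poles of $R$-matrices are given by tropical formulae \cite{KK,C,CFM}.
\end{itemize}

\noindent Our theorems do not assume acyclicity, and they concern all real modules, whether or not they are known to be cluster monomials.

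The proof has two steps. First we show that, for an arbitrary real module $M$, the degree of the $R$-matrix of $M$ with a simple module is a piecewise linear function of the highest monomial of that module. For this we use the Frobenius splitting which was attached to cluster algebras in \cite{BMRS}. The formula is an analog of the theta reciprocity of \cite{CMMM}. Then we obtain real modules as the solutions of linear programs, and we move in $\Delta$ by varying the objective function. The principle that an optimal object is rigid goes back to Kempf \cite{Kem} and to the largest lifts of Knutson and Tao \cite{KT}. Liu and Xu \cite{LX} used a continuous family of minimizers to connect Koll\'ar valuations. Our notion of convexity is modelled on that of \cite{GHKK}.

In Section \ref{remind} we recall what we need on $q$-characters and $R$-matrices. In Section \ref{asym} we estimate degrees of $R$-matrices by means of lower $q$-characters. In Section \ref{frob} we make this estimate exact for real modules. Section \ref{gauges} contains the proof of contractibility. Theorems \ref{conn} and \ref{reduc} are proved in Section \ref{end}, and the remaining case is discussed in Section \ref{disc}.

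\section{Finite-dimensional representations and $R$-matrices}\label{remind}

\subsection{}\label{qchar}
Let $q$ be an indeterminate. The ground field $\mathbf{k}$ is an algebraic closure of $\CC(q)$. We use the coproduct of \cite{H}. Let $I$ be the set of nodes of the finite Dynkin diagram, and let $\xi:I\to\{0,1\}$ take different values at adjacent nodes $i\sim j$. The $q$-characters \cite{FR} that we consider are Laurent polynomials in variables $Y_{i,r}$, where $r\equiv\xi_i\pmod 2$ stands for the spectral parameter $q^r$. Put
$$A_{i,r+1}=Y_{i,r}Y_{i,r+2}\prod_{j\sim i}Y_{j,r+1}^{-1}.$$
The simple module with highest monomial $m$ is denoted by $L(m)$, and the highest monomial of a simple module $X$ by $m_X$. It has multiplicity one in $\chi_q(X)$, and the other monomials are obtained from it by multiplying by some $A_{i,s}^{-1}$ \cite{FM}.

Let $\hgt(m)\in\QQ$ be the sum of the coordinates of the weight of $m$ in the basis of simple roots, and put $\hgt(X)=\hgt(m_X)$. Then $\hgt(Y_{i,r})>0$ and $\hgt(A_{i,s})=1$. For simple $X,Y$, the module $L(m_Xm_Y)$ occurs once in $X\otimes Y$, and
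\begin{equation}\label{height}
\hgt(S)<\hgt(X)+\hgt(Y)\quad\text{for every other composition factor }S.
\end{equation}

For integers $a<b$, let $\Cat_{[a,b]}$ be the category of modules whose composition factors have highest monomials in the $Y_{i,r}$ with $a\leq r\leq b$. Then $\Cat_\ell=\Cat_{[0,2\ell+1]}$. We recall some standard facts, for which we refer to \cite{FM,HL1,HL2}.

The category $\Cat_{[a,b]}$ is stable under tensor products. Its Grothendieck ring $K$ is the polynomial ring in the classes $x_{i,r}=[L(Y_{i,r})]$ with $a\leq r\leq b$. Let $N$ be their number. The monomials of $\chi_q(L(Y_{i,r}))$ other than $Y_{i,r}$ only involve variables $Y_{j,s}$ with $s>r$.

The \emph{lower}, or \emph{truncated}, $q$-character $\chi(X)$ of a simple object is obtained from $\chi_q(X)$ by deleting the monomials $m_X\prod A_{i,s}^{-1}$ in which some $s$ satisfies $s\geq b$. Each deleted monomial contains a negative power of some $Y_{j,s}$ with $s>b$. This defines an injective ring morphism
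$$\chi:K\longrightarrow \ZZ[Y_{i,r}^{\pm1}]_{a\leq r\leq b}.$$

For $a\leq r\leq b$, let $T_{i,r}=L(Y_{i,r}Y_{i,r+2}\cdots)$ be the Kirillov--Reshetikhin module in which the product stops at $b-1$ or $b$. For $r>b$, let $T_{i,r}$ be trivial. The frozen module $F_i$ is $T_{i,r}$ with $r\in\{a,a+1\}$. We have $\chi(T_{i,r})=m_{T_{i,r}}$. Hence all tensor products of the $T_{i,r}$ are simple and real. We call them \emph{$T$-modules}.

The $m_{T_{i,r}}$ form a basis of the group of Laurent monomials. So, for a simple $X$, there is a $T$-module $T$ such that
\begin{equation}\label{expand}
[T\otimes X]=\sum_{u}[L(m_Tu)],\quad\text{where all the }L(m_Tu)\text{ are $T$-modules}.
\end{equation}
Here $u$ runs over the monomials of $\chi(X)$, with multiplicities.

\subsection{}\label{rmat}
For modules $V,W$, the universal $R$-matrix gives an intertwiner $R_{V,W}(z):V\otimes W_z\to W_z\otimes V$, whose entries are formal series in the spectral parameter. It is functorial, and it is compatible with tensor products in each argument. For simple $X,Y$ there is a scalar series $c_{X,Y}$ such that $c_{X,Y}R_{X,Y}$ is a Laurent polynomial in $z$ which vanishes at no point of $\mathbf{k}^*$.

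Kashiwara, Kim, Oh and Park \cite{KKOP1} define a $\ZZ$-valued homomorphism $\Deg$ on a multiplicative group containing $\mathbf{k}(z)^*$ and the $c_{X,Y}$. On $\mathbf{k}(z)^*$ it is twice the order of vanishing at $z=1$. They set
$$\Lambda(X,Y)=\Deg(c_{X,Y}),\qquad \dd(X,Y)=\tfrac12\big(\Lambda(X,Y)+\Lambda(Y,X)\big).$$
We use the following results of \cite{KKKO} and \cite[\S\S3--4]{KKOP1}. All modules denoted by a single letter are simple.

\begin{enumerate}
\item[(R1)] $\Lambda(X,Y)=\Lambda(Y,X^*)$, where $X\mapsto X^*$ is one of the two duality functors. This functor permutes the simple objects of $\bigcup_{a<b}\Cat_{[a,b]}$ and preserves reality.
\item[(R2)] If $S$ is a composition factor of $X\otimes X'$, then $\Lambda(S,Y)\leq\Lambda(X,Y)+\Lambda(X',Y)$, with equality if $X\otimes X'$ is simple. The same holds in the second argument. The operator $c_{X,Y}c_{X',Y}R_{X\otimes X',Y}$ does not vanish at $z=1$.
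\item[(R3)] $\dd(X,Y)\in\NN$. If $X$ or $Y$ is real, then $\dd(X,Y)=0$ if and only if they commute.
\item[(R4)] If $X$ or $Y$ is real, the head $X\nabla Y$ of $X\otimes Y$ is simple, occurs once as a composition factor, and is isomorphic to the socle of $Y\otimes X$.
\item[(R5)] Let $M$ be real. The map $X\mapsto X\nabla M$ is injective on isomorphism classes. We have $\Lambda(X\nabla M,M)=\Lambda(X,M)$, and $\Lambda(S,M)<\Lambda(X,M)$ for the other composition factors $S$ of $X\otimes M$. If $\dd(X,M)>0$, then $\dd(S,M)<\dd(X,M)$ for all composition factors $S$.
\item[(R6)] If $M,M'$ are real and commute, then $\Lambda(M',M\nabla X)=\Lambda(M',M)+\Lambda(M',X)$.
\end{enumerate}

In particular, if $M$ is real and $k\geq\dd(X,M)$, all the composition factors of $X\otimes M^{\otimes k}$ commute with $M$.

\section{Degrees of $R$-matrices and lower $q$-characters}\label{asym}

We work in $\Cat_{[a,b]}$. By (R2) and (R3), there is a unique skew-symmetric biadditive form $\langle\,,\rangle$ on the group of Laurent monomials such that $\langle m_T,m_{T'}\rangle=\Lambda(T,T')$ for all $T$-modules $T,T'$.

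\begin{lem}\label{linear}
For a $T$-module $T$ and a simple module $X$, we have $\Lambda(T,X)=\langle m_T,m_X\rangle$.
\end{lem}

\begin{proof}
Let $T'$ be a $T$-module. We first recall why $T'\nabla X=L(m_{T'}m_X)$. Let $w$ be the highest weight vector of the socle of $X\otimes T'$. Decompose $w$ according to the weights of the second factor, and take a non-zero component for which this weight is minimal. By the coproduct formulae of \cite[Theorem 3.1]{H}, this component is killed by all the $x_{i,p}^+\otimes 1$. So it is the tensor product of a highest weight vector of $X$ with a vector of $T'$. By the same formulae, the highest monomial of the socle is $m_Xu$ for a monomial $u$ of $\chi_q(T')$. If $u\neq m_{T'}$, then $u$ is deleted in $\chi(T')$, so $m_Xu$ is not dominant. Hence $u=m_{T'}$, and (R4) gives the claim.

Now choose $T'$ so that $L(m_{T'}m_X)$ is a $T$-module. By (R6),
$$\langle m_T,m_{T'}m_X\rangle=\Lambda(T,T'\nabla X)=\langle m_T,m_{T'}\rangle+\Lambda(T,X).\qedhere$$
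\end{proof}

For simple $X,Y$, put
$$\overline{\Lambda}(X,Y)=\max\{\langle u,m_Y\rangle\mid u\text{ a monomial of }\chi(X)\}.$$
By (\ref{expand}), (R2) and Lemma \ref{linear}, we have
\begin{equation}\label{easy}
\Lambda(X,Y)\geq\overline{\Lambda}(X,Y)\geq\langle m_X,m_Y\rangle .
\end{equation}
Adding the same inequalities for $(Y,X)$ gives
\begin{equation}\label{comm}
\dd(X,Y)=0\ \Longrightarrow\ \Lambda(X,Y)=\langle m_X,m_Y\rangle .
\end{equation}

The first inequality in (\ref{easy}) is asymptotically sharp.

\begin{prop}\label{bound}
Let $X$ and $Y=L(m)$ be simple. There is a constant $C$ such that
$$\Lambda(X,L(m^k))\leq k\,\overline{\Lambda}(X,Y)+C\quad\text{for all }k\geq1.$$
\end{prop}

\begin{proof}
Choose $T$ as in (\ref{expand}). Let $S_1,\dots,S_n$ be the successive quotients of a composition series of $W=T\otimes X$. Put $c=c_{T,Y}c_{X,Y}$. In a basis of $W$ adapted to this series, $cR_{W,Y}$ is a block triangular matrix with entries in $\operatorname{End}(Y)[z^{\pm1}]$. Its $i$-th diagonal block is $cR_{S_i,Y}$. The order of this block at $z=1$ is that of the rational function $c/c_{S_i,Y}$, namely
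$$\tfrac12\big(\Lambda(T,Y)+\Lambda(X,Y)-\Lambda(S_i,Y)\big).$$
By Lemma \ref{linear}, the least of these orders is $o=\frac12\big(\Lambda(X,Y)-\overline{\Lambda}(X,Y)\big)$.

The operator $c^kR_{W,Y^{\otimes k}}$ is the product of $k$ copies of this matrix, whose entries act on the different factors $Y$. Each term of the product contains at most $n-1$ off-diagonal blocks. So the order of $c^kR_{W,Y^{\otimes k}}$ at $z=1$ is at least $o(k-n+1)$. By functoriality the same holds for $c^kR_{W,Y_k}$, where $Y_k=L(m^k)$ is a subquotient of $Y^{\otimes k}$.

On the other hand, $c_{T,Y_k}c_{X,Y_k}R_{W,Y_k}$ is a Laurent polynomial which does not vanish at $z=1$, by (R2). Hence $c^k/(c_{T,Y_k}c_{X,Y_k})$ is a rational function of order at least $o(k-n+1)$ at $z=1$. Apply $\Deg$. Since $\Lambda(T,Y_k)=k\Lambda(T,Y)$ by Lemma \ref{linear}, we get
$$k\Lambda(X,Y)-\Lambda(X,Y_k)\geq 2o(k-n+1).$$
This is the statement, with $C=2o(n-1)$.
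\end{proof}

\section{Frobenius splitting and real modules}\label{frob}

In this section we remove the constant $C$ when $X$ is real.

\subsection{}
Let $p$ be a prime number and $K_p=K\otimes\FF_p$. Highest monomials have multiplicity one, so $\chi$ identifies $K_p$ with a subring of $\FF_p[Y_{i,r}^{\pm1}]$. Let $\varphi$ be the linear endomorphism of this Laurent polynomial ring which sends a monomial $u^p$ to $u$, and which kills the monomials that are not $p$-th powers.

\begin{lem}\label{split}
We have $\varphi(K_p)\subset K_p$.
\end{lem}

\begin{proof}
Put $t_{i,r}=[T_{i,r}]$. The composition factors of $L(Y_{i,r})\otimes T_{i,r+2}$ other than $T_{i,r}$ have highest monomials in the $Y_{j,s}$ with $s>r$. Therefore
$$t_{i,r}\in x_{i,r}\,t_{i,r+2}+\ZZ[x_{j,s}]_{s>r}.$$
So the Jacobian matrix of the $t_{i,r}$ with respect to the $x_{i,r}$ is triangular, with diagonal entries $t_{i,r+2}$. With $F=\prod_i[F_i]$ and $dx=\bigwedge dx_{i,r}$, we obtain
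$$\omega:=\bigwedge\frac{dt_{i,r}}{t_{i,r}}=\pm\frac{dx}{F}.$$

Let $\tau$ be the Cartier trace on top degree differential forms of the field $\FF_p(x_{i,r})=\FF_p(t_{i,r})$. It does not depend on coordinates, it satisfies $\tau(f^p\alpha)=f\tau(\alpha)$, and it preserves $K_p\,dx$ \cite[\S1.3]{BK}. In the coordinates $t_{i,r}$ it is given by $\tau(f\omega)=\varphi(f)\omega$. So for $f\in K_p$,
$$\varphi(f)\,\omega=\pm F^{-1}\tau(fF^{p-1}dx)\in K_p\,\omega .\qedhere$$
\end{proof}

Let $M$ be a real simple object. For a non-zero Laurent polynomial $f$ over $\FF_p$, let $\deg_M(f)$ be the maximum of $\langle u,m_M\rangle$ over the monomials $u$ of $f$. By (\ref{easy}), $\deg_M[X]\leq\Lambda(X,M)$ for every simple $X$.

\begin{lem}\label{indep}
Let $f=\sum_X a_X[X]$ be a non-zero element of $K_p$. Then
$$\deg_M(f)=\max\{\Lambda(X,M)\mid a_X\neq0\}.$$
\end{lem}

\begin{proof}
Let $d$ be the right-hand side. It suffices to prove $\deg_M(f)\geq d$. For large $k$, (R2), (R4) and (R5) give
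$$f[M]^k=\sum_{\Lambda(X,M)=d}a_X[X\nabla M^{\otimes k}]+f',$$
where $f'$ is a combination of classes $[S]$ with $\Lambda(S,M)<d$. All monomials of $f'$ have degree less than $d$. The modules $X\nabla M^{\otimes k}$ in the sum are pairwise non isomorphic and commute with $M$. By (\ref{comm}), their highest monomials have degree $d$. Among those with $a_X\neq0$, a highest monomial of maximal height cannot cancel. Hence $\deg_M(f[M]^k)\geq d$. As $\deg_M[M]\leq\Lambda(M,M)=0$, we get $\deg_M(f)\geq d$.
\end{proof}

\subsection{}
We can now compute the degrees of the $R$-matrices of a real module.

\begin{thm}\label{trop}
If $M$ is real and $X$ is simple, then $\Lambda(M,X)=\overline{\Lambda}(M,X)$.
\end{thm}

\begin{proof}
Let $X=L(m)$ and let $p$ be a prime number. By Lemma \ref{split}, $f=\varphi([L(m^p)])$ belongs to $K_p$. Its unique monomial of maximal height is $m$, so $[X]$ occurs in the expansion of $f$ in simple classes. Lemma \ref{indep} gives
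$$\Lambda(X,M)\leq\deg_M(f)\leq\tfrac1p\deg_M[L(m^p)]\leq\tfrac1p\Lambda(L(m^p),M).$$
The two extreme terms do not depend on $[a,b]$. Enlarging this interval, we may therefore apply the inequality to the real module $M^*$. By (R1) and Proposition \ref{bound},
$$\Lambda(M,X)\leq\tfrac1p\Lambda(M,L(m^p))\leq\overline{\Lambda}(M,X)+\tfrac Cp .$$
Let $p$ tend to infinity, and use (\ref{easy}).
\end{proof}

From now on we identify dominant monomials with points of $\NN^N\subset\RR^N$. A function on a rational polyhedral cone is called \emph{piecewise linear} if the cone is a finite union of closed rational polyhedral cones on each of which the function is a rational linear form.

\begin{cor}\label{pl}
Let $M$ be real. The function $m\mapsto\dd(M,L(m))$ is the maximum of finitely many rational linear forms.
\end{cor}

\begin{proof}
This holds for $\Lambda(M,L(m))$ by Theorem \ref{trop}. By (R1), $\Lambda(L(m),M)=\Lambda(M',L(m))$ where $(M')^*=M$. So it also holds for $\Lambda(L(m),M)$, by the same theorem applied in a larger interval.
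\end{proof}

\section{Gauges and contractibility}\label{gauges}

\subsection{}
Fix a real simple object $Z$ of $\Cat_\ell$, possibly trivial. Let $\Sim_Z$ be the set of isomorphism classes of simple objects which commute with $Z$. By (R2) and (R3), it contains the composition factors of the tensor products of its elements, and the tensor factors of its elements. By Corollary \ref{pl}, its highest monomials are the lattice points of a rational polyhedral cone $\Gamma\subset\RR_{\geq0}^N$.

\begin{defi}
A gauge on $\Sim_Z$ is a piecewise linear function $\gamma$ on $\Gamma$ such that, writing $\gamma(X)=\gamma(m_X)$, we have
$$\gamma(S)\leq\gamma(X)+\gamma(Y)$$
for $X,Y\in\Sim_Z$ and every composition factor $S$ of $X\otimes Y$, with equality when $X\otimes Y$ is simple.
\end{defi}

\begin{ex}
The height is a gauge. A grading is additive in the highest monomial, so it is a gauge, and so is its opposite. For real $M$, the function $\dd(M,\cdot)$ is a gauge, by {\rm(R2)} and Corollary \ref{pl}.
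\end{ex}

Let $\Delta_Z(\gamma)$ be the full subcomplex of $\Delta$ on the real prime modules $M\in\Sim_Z$ with $\gamma(M)<0$. Theorem \ref{contr} is the case of the next result where $Z$ is trivial and $\gamma=-c$.

\begin{thm}\label{main}
If a gauge $\gamma$ on $\Sim_Z$ takes a negative value, then $\Delta_Z(\gamma)$ is non empty and contractible.
\end{thm}

\subsection{}
Put $Q=\{v\in\Gamma\mid\gamma(v)\leq-1\}$. This is a non empty finite union of rational polyhedra, and it contains no line. For each rational point $v\in Q$, choose a simple module $L_v\in\Sim_Z$ whose highest monomial is a positive multiple of $v$. The following observation is the core of the proof.

\begin{lem}\label{optimal}
Let $f=\eta\hgt+\sum_j t_j\,\dd(M_j,\cdot)$, where the $M_j$ are real, $\eta>0$ and $t_j\geq0$. If $f$ attains its minimum on $Q$ at the rational points $v$ and $v'$, then $L_v\otimes L_{v'}$ is simple. In particular $L_v$ is real.
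\end{lem}

\begin{proof}
Let $\mu\geq0$ be the minimum. The function $f+\mu\gamma$ is non-negative on $\Gamma$. Indeed this is clear where $\gamma\geq0$, and it follows by homogeneity where $\gamma<0$. Its values at $v$ and $v'$ are at most $\mu-\mu$. So it vanishes at $L_v$ and $L_{v'}$.

Suppose that $L_v\otimes L_{v'}$ is not simple. By (\ref{height}) it has a composition factor $S$ with $\hgt(S)<\hgt(L_v)+\hgt(L_{v'})$. We have $S\in\Sim_Z$, and $\gamma$ and the $\dd(M_j,\cdot)$ are gauges. Hence $(f+\mu\gamma)(S)<0$, a contradiction.
\end{proof}

Suppose that $L_v$ is real. Its prime factors are real, and they commute with every module which commutes with $L_v$. As $\gamma$ is additive on a factorization of $L_v$, it is negative on one of these factors. We choose such a factor $P_v$. It is a vertex of $\Delta_Z(\gamma)$.

\begin{proof}[Proof of Theorem \ref{main}]
The height attains its minimum on $Q$ at a rational point. So $\Delta_Z(\gamma)$ is non empty by Lemma \ref{optimal}.

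Let $M_1,\dots,M_s$ be distinct vertices, and let $D$ be the full subcomplex which they span. By Whitehead's theorem, it suffices to prove that the inclusion $D\to\Delta_Z(\gamma)$ is null-homotopic. We regard $D$ as a subset of the simplex
$$\Sigma=\Big\{t\in\RR_{\geq0}^s\ \Big|\ \sum_j t_j=1\Big\}.$$

\emph{A family of linear programs.} Put $\dd_j=\dd(M_j,\cdot)$. Cover $Q$ by finitely many rational polyhedra contained in $Q$, on each of which all the $\dd_j$ are linear. Let $E$ be the finite set of their vertices. Choose $\delta>0$ such that each $\dd_j(v)$ with $v\in E$ is either $0$ or at least $\delta$. Then choose $\eta>0$ such that
\begin{equation}\label{eta}
\eta\,\frac{\hgt(M_j)}{|\gamma(M_j)|}<\frac{\delta}{4s}\quad\text{for all }j.
\end{equation}
For $t\in\Sigma$, put $f_t=\eta\hgt+\sum_jt_j\dd_j$. This function is non-negative, and linear on each of our polyhedra. So its minimum on $Q$ is
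$$\mu(t)=\min_{v\in E}f_t(v),$$
which is continuous in $t$.

\emph{A continuous map $\rho:\Sigma\to\Delta_Z(\gamma)$.} For a non empty subset $E'\subset E$, the function $\max_{v\in E'}f_t(v)-\mu(t)$ is continuous and non-negative on the compact set $\Sigma$. Either it vanishes somewhere, or it has a positive minimum. Choose $\varepsilon>0$ smaller than $\delta/(4s)$ and than all these positive minima. Set
$$w_v(t)=\max\{0,\ \varepsilon+\mu(t)-f_t(v)\},\qquad E(t)=\{v\in E\mid w_v(t)>0\}.$$
The set $E(t)$ is non empty. By the choice of $\varepsilon$, there is a $t'\in\Sigma$ such that all the points of $E(t)$ minimize $f_{t'}$. By Lemma \ref{optimal}, the $L_v$ with $v\in E(t)$ are real and commute with each other. So the corresponding $P_v$ span a simplex, and
$$\rho(t)=\frac{\sum_{v\in E(t)}w_v(t)P_v}{\sum_{v\in E(t)}w_v(t)}$$
defines a continuous map from $\Sigma$ to a finite subcomplex of $\Delta_Z(\gamma)$.

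\emph{Comparison with the inclusion.} Let $t\in D$ and choose $i$ with $t_i>0$. The module $M_i$ commutes with every $M_j$ such that $t_j>0$. Evaluating $f_t$ at the point $m_{M_i}/|\gamma(M_i)|$ of $Q$ and using (\ref{eta}), we get $\mu(t)<\delta/(4s)$. Hence, for $v\in E(t)$ and all $j$,
$$t_j\,\dd_j(v)\leq f_t(v)<\mu(t)+\varepsilon<\frac{\delta}{2s}.$$
If $t_j\geq1/(2s)$, this forces $\dd_j(v)=0$, so $P_v$ commutes with $M_j$.

Let $\sigma(t)\in D$ be the point with coordinates proportional to the numbers $\max\{0,\,t_j-1/(2s)\}$, which are not all zero. The points $t$ and $\sigma(t)$ lie in a common simplex. We have just shown that $\sigma(t)$ and $\rho(t)$ also lie in a common simplex. By two linear homotopies, the inclusion of $D$ is homotopic to $\rho|_D$. This map is null-homotopic because it extends to $\Sigma$.
\end{proof}

\begin{cor}\label{neigh}
Let $\gamma$ be a gauge on $\Sim_Z$ which takes a negative value. Every real $M\in\Sim_Z$ with $\gamma(M)\leq0$ commutes with a vertex of $\Delta_Z(\gamma)$.
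\end{cor}

\begin{proof}
Take $X\in\Sim_Z$ with $\gamma(X)<0$. For large $k$, a composition factor $S$ of $X\otimes M^{\otimes k}$ belongs to $\Sim_{Z\otimes M}$, and $\gamma(S)<0$. By Theorem \ref{main}, the complex $\Delta_{Z\otimes M}(\gamma)$ is non empty.
\end{proof}

\section{End of the proof of the main theorems}\label{end}

\subsection{Proof of Theorem \ref{conn}}
Put $\zeta=\exp(\sqrt{-1}\,\pi e/h)$. As $e$ is an exponent, $\zeta+\zeta^{-1}$ is an eigenvalue of the adjacency matrix of the Dynkin diagram. Let $(v_i)_{i\in I}$ be a real eigenvector. For $\alpha\in\CC$, define an additive function on monomials by
$$c(Y_{i,r})=\operatorname{Re}(\alpha v_i\zeta^r).$$
It vanishes on all the $A_{i,s}$. We have $\zeta^2\neq1$ and $\zeta^{2(\ell+1)}=1$, so it also vanishes on all the $m_{F_i}$.

We claim that $\alpha$ can be chosen so that $c$ takes both signs on the $Y_{i,\xi_i}$. If $\zeta+\zeta^{-1}\neq0$, the eigenvector is non-zero at a node with $\xi_i=0$ and at a node with $\xi_i=1$. The claim follows because $\zeta$ is not real. If $\zeta+\zeta^{-1}=0$, take $i$ with $v_i\neq0$ and a neighbour $j$ of $i$. Then $j$ has a neighbour $i'$ with $v_iv_{i'}<0$, and $\alpha=\zeta^{-\xi_i}$ is suitable.

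The equations $c(A_{i,s})=c(m_{F_i})=0$ have integer coefficients. So, on the finitely many variables of $\Cat_\ell$, we may replace $c$ by a nearby rational solution. We obtain a grading $c$ which vanishes on the frozen modules and takes both signs on the fundamental modules $L(Y_{i,\xi_i})$. These are real and prime, and they commute with each other since they are $T$-modules for $\Cat_{[0,1]}$.

By Theorem \ref{contr}, the two subcomplexes defined by $c>0$ and $c<0$ are connected. They contain no frozen module, and they are joined by an edge between two fundamental modules. By Corollary \ref{neigh}, a real prime module with $c=0$ is adjacent to them. This proves the theorem. \qed

\subsection{}
The ring $K$ of $\Cat_\ell$ is a cluster algebra with initial cluster $(T_{i,r})$, and its cluster monomials are classes of real simple modules \cite{HL2,Q,KKOP2}. We identify them with these modules, and we count the frozen modules among the cluster variables. Let $(X_1,\dots,X_N)$ be any seed, with exchange matrix $B=(b_{ik})$. For an exchangeable index $k$, put $\hat y_k=\prod_iX_i^{b_{ik}}$. We use the following known results.

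\begin{enumerate}
\item[(C1)] The class of a simple module $L$ has a unique expression $X^{g(L)}F_L(\hat y)$, where $g(L)\in\ZZ^N$ and $F_L$ is a polynomial with coefficients in $\NN$ and constant term $1$. In the initial seed, $X^{g(L)}$ is the highest monomial. The vector $g(L)$ follows the tropical rule under mutation, so in any seed it is a piecewise linear function of $m_L$ \cite{Q} (see also \cite{KK}).
\item[(C2)] We have $\sum_ib_{ik}\Lambda(X_j,X_i)=\pm2\delta_{jk}$. A simple module which commutes with all the $X_j$ is a monomial in them \cite{KKOP1,KKOP2}.
\item[(C3)] Cluster variables which commute pairwise belong to a common cluster \cite{C,CL}.
\item[(C4)] For a set $J$ of exchangeable indices and $j\in J$, mutations at indices in $J$ produce a cluster variable $X'$ such that $g_J(X')=-g_J(X_j)$. Indeed the initial quiver has a maximal green sequence \cite{Kel}, and the existence of a green-to-red sequence is preserved by mutation and by passing to a full subquiver \cite{Mu}.
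\end{enumerate}

Fix a set $J$ of exchangeable indices and put $Z=\bigotimes_{j\notin J}X_j$.

\begin{lem}\label{cgauge}
Let $\theta\in\QQ^J$ be a row vector such that all the entries of $\theta B_J$ are non-positive. Then $\gamma_\theta(L)=\theta\, g_J(L)$ is a gauge on $\Sim_Z$.
\end{lem}

\begin{proof}
Let $L\in\Sim_Z$. We first show that $F_L$ only involves the $\hat y_k$ with $k\in J$. For large $d\in\NN^N$, the composition factors of $X^d\otimes L$ are the cluster monomials $S=X^{d+g(L)}\hat y^{\,n}$, where $\hat y^{\,n}$ occurs in $F_L$. Let $j\notin J$. Then $X_j$ commutes with $X^d$, $L$ and $S$. Applying (R2) in both arguments, we find
$$\Lambda(X_j,S)=\Lambda(X_j,X^d)+\Lambda(X_j,L),$$
which does not depend on $n$. As $n=0$ occurs, (C2) shows that $n_j=0$ if $j$ is exchangeable.

Now let $S$ be a composition factor of $L\otimes L'$, with $L,L'\in\Sim_Z$. By the positivity in (C1), the monomial $X^{g(S)}$ occurs in $[L][L']$. Hence
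$$g_J(S)=g_J(L)+g_J(L')+B_Jn\quad\text{for some }n\in\NN^J,$$
and $n=0$ if $L\otimes L'$ is simple. Finally $\gamma_\theta$ is piecewise linear by (C1).
\end{proof}

\subsection{Proof of Theorem \ref{reduc}}
Let $M$, the seed and $J$ be as in the statement. The set $J$ consists of exchangeable indices, and it is non empty by (C2). With $Z$ as above, $M$ belongs to $\Sim_Z$.

Let $X'\in\Sim_Z$ be a cluster variable with $g_J(X')\neq0$. It differs from the $X_j$ with $j\notin J$. By (C3), it lies in a cluster with all of them. The minimality of $|J|$ therefore implies:
\begin{equation}\label{step}
\text{a real prime module of $\Sim_Z$ which commutes with $X'$ is a cluster variable.}
\end{equation}

Suppose that $g_J(M)$ is not in the interior, relative to $\RR^J$, of the rational cone $-B_J\RR^J_{\geq0}$. By separation, there is a non-zero $\theta\in\QQ^J$ such that the entries of $\theta B_J$ are non-positive and $\theta\,g_J(M)\leq0$. Consider the gauge $\gamma_\theta$ of Lemma \ref{cgauge}.

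Choose $j\in J$ with $\theta_j\neq0$. The gauge is negative either on $X_j$ or on the cluster variable given by (C4). So one vertex of $\Delta_Z(\gamma_\theta)$ is a cluster variable. This complex is connected by Theorem \ref{main}, and $g_J$ is non-zero on all its vertices. By (\ref{step}), all its vertices are cluster variables. Since $\gamma_\theta(M)\leq0$, Corollary \ref{neigh} shows that $M$ commutes with one of them. By (\ref{step}) again, $M$ is a cluster variable, a contradiction.

So $g_J(M)$ lies in the interior of $-B_J\RR^J_{\geq0}$. In particular this interior is non empty, hence $B_J$ is invertible and $-B_J^{-1}g_J(M)$ has strictly positive coordinates. As $B_J$ is skew-symmetric, $|J|$ is even. \qed

\section{Discussions}\label{disc}

Theorem \ref{main} plays, for arbitrary real modules, the role which the contractibility of arc complexes \cite{Ha} plays for surfaces. Tagged arcs \cite{FST} show why a sign condition is natural. On a closed surface with one puncture, the plain arcs and the notched arcs have degrees of opposite signs, and they form two different components. This is why the proof of Theorem \ref{conn} needs an edge between the two halves.

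The proof is effective. Given the $q$-characters of two real prime modules on which a grading is positive, and those of their duals, Theorem \ref{trop} makes the functions $f_t$ explicit. A chain of simple tensor products between the two modules is then read off from a linear program with one parameter.

Finally we describe what is missing for the reachability conjecture. The conclusion of Theorem \ref{reduc} holds in every seed obtained by mutations in $J$. So it would suffice to show that a simple module of $\Sim_Z$ cannot be real if its vector $g_J$ stays in the open cone of Theorem \ref{reduc} in all these seeds. All the gauges $\gamma_\theta$ with $\theta\neq0$ are positive on such a module, and our argument does not apply to it. The required statement resembles the fact that a dimension vector in the fundamental region of a quiver has no rigid representation. We do not know a proof.

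\begin{thebibliography}{KKOP2}

\bibitem[BMRS]{BMRS} A. Benito, G. Muller, J. Rajchgot and K. E. Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015).

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem[C]{C} P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[CFM]{CFM} P. Cao, R. Fujita and K. Murakami, \emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[CL]{CL} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020).

\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel and G. Muller, \emph{Valuative independence and cluster theta reciprocity}, preprint (2025).

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008).

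\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[Ha]{Ha} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991).

\bibitem[H]{H} D. Hernandez, \emph{Simple tensor products}, Invent. Math. \textbf{181} (2010).

\bibitem[HL1]{HL1} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem[HL2]{HL2} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016).

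\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem[KK]{KK} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019).

\bibitem[KKOP1]{KKOP1} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem[KKOP2]{KKOP2} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024).

\bibitem[Kel]{Kel} B. Keller, \emph{On cluster theory and quantum dilogarithm identities}, in Representations of algebras and related topics, Eur. Math. Soc., 2011.

\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

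\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[L]{L} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003).

\bibitem[LX]{LX} Y. Liu and C. Xu, \emph{A note on Koll\'ar valuations}, preprint (2024).

\bibitem[Mu]{Mu} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[Q]{Q} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017).

\bibitem[S]{S} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\end{thebibliography}

\end{document}
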